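# The hybrid SYZ fibration of an abelian variety via Tate's limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Goto and Odaka proved that a maximally degenerating family of polarized abelian varieties carries special Lagrangian fibrations that glue continuously with the non-archimedean SYZ fibration. We give a short proof that needs no model of the degeneration and no theta functions. We extend the non-archimedean fibration arbitrarily by Tietze's theorem, then correct it by a geometric series so that it commutes with doubling. This forces it to be a group homomorphism on every nearby complex fibre, and torsion points identify that homomorphism with the special Lagrangian fibration.

## 1. Introduction

### Setting

Let $\Delta$ be the unit disc, $\Delta^*=\Delta\setminus\{0\}$, and $s=-\log|t|/2\pi$. Let $k$ be the field of germs of meromorphic functions at $0$, and let $K=\mathbb C((t))$, normed by $|t|_K=e^{-1}$.

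Let $\pi:(\mathcal X,\mathcal L)\to\Delta^*$ be a holomorphic family of $g$-dimensional polarized abelian varieties $(X_t,L_t)$, of any polarization type. Its germ at $0$ is assumed to come from an abelian variety $X$ over $k$ with an ample line bundle $L$. Write $\omega_t\in c_1(L_t)$ for the flat Kähler form.

Let $T$ be the counterclockwise monodromy on $\Gamma_t=H_1(X_t,\mathbb Z)$, and put $N=T-1$. The family is *maximally degenerating* if
$$N^2=0,\qquad \operatorname{rank}N=g.$$
This is the setting of [GO], and we assume it throughout.

Let $X^{\rm an}$ be the Berkovich space of $X_K$, let $\rho:X^{\rm an}\to\Sigma$ be the non-archimedean SYZ fibration, and let $X^{\rm hyb}=\mathcal X\sqcup X^{\rm an}$ be the hybrid space. These are recalled in §2. Put $\mathbb T=\mathbb R^g/\mathbb Z^g$.

**Theorem** (Goto–Odaka).

1. *There are a relative holomorphic volume form $\Omega$, meromorphic at $0$, and a smooth map $f:\mathcal X\to\mathbb T$ such that, for every $t\in\Delta^*$, the map $f_t=f|_{X_t}$ is a special Lagrangian torus fibration for $(\omega_t,\Omega_t)$.*

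2. *The affine structures $\nabla_A(t),\nabla_B(t)$ and the McLean metric $\mu_t$ defined on $\mathbb T$ by $(\omega_t,\Omega_t/s)$ converge as $t\to0$. The limits are integral affine structures $\nabla_A(0),\nabla_B(0)$ and a flat metric $\mu_0$. The Gromov–Hausdorff limit of $(X_t,\omega_t/s)$ is $(\mathbb T,\mu_0)$.*

3. *There is an isomorphism $P:\mathbb T\to\Sigma$ such that, if $f$ is extended by $f_0=P^{-1}\rho$ on $X^{\rm an}$, then*
$$f^{\rm hyb}=(f,\pi):X^{\rm hyb}\longrightarrow\mathbb T\times\Delta$$
*is continuous and proper. Moreover, $P$ identifies $\nabla_B(0)$ with the integral affine structure induced by $\rho$.*

4. *Let $H$ be a group of holomorphic automorphisms of $\mathcal X$ over $\Delta^*$ preserving each $c_1(L_t)$. Then $H$ acts continuously on $\mathbb T\times\Delta^*$, preserving the structures in (2), and $(f,\pi)$ is equivariant. If the elements of $H$ are meromorphic at $0$, that is, defined over $k$, then all of this extends over $\Delta$. If $H$ preserves the isomorphism class of each $L_t$, then meromorphy is automatic and $H$ is finite.*

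5. *Suppose that $H$ preserves each $L_t$ and $\Omega_t$. Then $f^{\rm hyb}/H$ glues special Lagrangian fibrations on the $X_t/H$ with $\rho/H$. If moreover $H$ acts faithfully on $\ker N$, then $\rho/H$ is an affinoid torus fibration outside codimension two, and its affine structure is the limit of the structures descended from $\nabla_B(t)$.*

### Previous results

Kontsevich and Soibelman predicted that the complex and non-archimedean affine structures agree [KS, Conjecture 3]. Nicaise, Xu and Yu constructed non-archimedean SYZ fibrations in general [NXY]. Goto proved the prediction for abelian varieties and Kummer surfaces [Go23].

Parts (1)–(3) are the main theorem of Goto and Odaka and its corollary [GO, Theorem 1.3, Corollary 1.4], in the detailed form of their Theorems 2.1, 2.8 and 3.2. Parts (4) and (5) are their extension to symmetries and quotients. Numbering and comparisons refer to the 2022 arXiv text.

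I know of no other proof of (3). The general results of Li [Li] and Blum–Liu [BlL] on the metric SYZ conjecture concern fibrations on open sets of almost full volume, so they do not contain the theorem. Goto's recent hybrid results for abelian varieties [Go26] concern metrics and use theta functions.

### What is new

The contribution is the proof, principally that of (3) in §4.

Goto and Odaka first derive a normal form for the family from the boundary theory of Siegel space. They then take a Mumford–Künnemann normal crossings model, compute limits in its Morgan–Shalen compactification, and use the description of $X^{\rm hyb}$ as an inverse limit over models. For symmetries they use an equivariant model. This route requires matching the complex uniformization with the charts of the model.

Here the gluing follows from Tietze's theorem, one geometric series, and a computation with torsion points. We never compare the complex and non-archimedean uniformizing coordinates. The cited inputs in §2 set up the objects in the statement, and none of them relates $\rho$ to the fibrations $f_t$. The fibrations and formulas in §3 are those of [GO], derived directly from $N$.

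The series in §4 is Tate's construction of canonical heights. For torus-valued maps it is Franks's semiconjugacy argument [Fr]. Favre used dynamical limits on hybrid spaces to study measures [Fa], and Berkovich used hybrid spaces to compare the cohomology of $X^{\rm an}$ and $X_t$ [Be09]. The use of rational torsion points echoes Grothendieck's description of the component group [Gr].

We do not reprove two side statements of [GO] that lie outside its main theorem: the K3 case of Theorem 2.1, quoted there from Odaka–Oshima, and the criterion at the end of Corollary 3.3 for a quotient model to be dlt.

## 2. Standard facts

**(A) The hybrid space** ([Be09], [BJ, Appendix A], [Fa, §1.3]; see also [Bo]). Extend $\pi$ by $0$ on $X^{\rm an}$. A regular function $\varphi$ on an affine open set $U\subset X$ gives a function equal to $|\varphi|^{-1/\log|t|}$ on $U_t$, for small $t\neq0$, and to $|\varphi|$ on $U^{\rm an}$. Near $X^{\rm an}$, the topology is generated by $\pi$ and these functions, whose domains are declared open.

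It induces the usual topologies on $\mathcal X$ and $X^{\rm an}$. The space $X^{\rm hyb}$ is Hausdorff, $\pi:X^{\rm hyb}\to\Delta$ is proper, and morphisms defined over $k$ act continuously.

**(B) The non-archimedean SYZ fibration.** The assumption on $N$ says that $X_K$ has purely toric reduction [Gr]. Therefore
$$X^{\rm an}=(\mathbb G_m^g)^{\rm an}/\Lambda,$$
where $\operatorname{ord}_t$ maps $\Lambda\subset(K^\times)^g$ isomorphically onto a subgroup $\Lambda_0\subset\mathbb Z^g$ of finite index ([BoL], [Be90, §6.5]). For each finite extension $K'/K$ we have $X(K')=(K'^\times)^g/\Lambda$. Group automorphisms of $X$ lift to $\mathbb G_m^g$.

If $Z_1,\dots,Z_g$ are the coordinates on $\mathbb G_m^g$, then $(-\log|Z_j|)_j$ descends to a continuous map
$$\rho:X^{\rm an}\to\Sigma=\mathbb R^g/\Lambda_0,\qquad \rho(2x)=2\rho(x).$$
Here $2x$ is the image of $x$ under the morphism $[2]$. The map $\rho$ is an affinoid torus fibration, and the integral affine structure it induces is the standard one, with integral points $\mathbb Z^g/\Lambda_0$.

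By [NXY, Proposition 3.8], $\rho$ is the non-archimedean SYZ fibration of every Künnemann–Mumford model, so it is the map used in [GO]. Likewise $\rho/H$ is their generalized non-archimedean SYZ fibration of $X/H$. We use that proposition only to match terminology.

**(C) Puiseux's theorem.** Let $F$ be a finite reduced $k$-scheme, such as $X[n]$. The coordinates of each $a\in F(\overline K)$ are convergent Puiseux series. Evaluation at small $t>0$ is a bijection $F(\overline K)\to F_t$. The points fixed by monodromy are those of $F(K)=F(k)$.

A convergent Puiseux series $c$ satisfies $|c(t)|^{-1/\log|t|}\to e^{-\operatorname{ord}_t c}$. So for every torsion point $a\in X(\overline K)$, the definition in (A) gives
$$a(t)\longrightarrow a\quad\text{in }X^{\rm hyb}\text{ as }t\to0^+. \tag{2.1}$$
For the same reason, every $a\in X(k)$ defines a section of $X^{\rm hyb}$ that is continuous at $0$.

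## 3. The complex fibres: proof of (1) and (2)

### The fibration

Write $X_t=V_t/\Gamma_t$. The form $\omega_t$ is a constant alternating form $E$ on $V_t$. It is integral on $\Gamma_t$, invariant under parallel transport, and satisfies $E(iv,iv')=E(v,v')$ and $E(v,iv)>0$ for $v\ne0$.

Let $W=\ker N\subset\Gamma_t$. This is a primitive sublattice of rank $g$, and $N\Gamma_t$ has finite index in it. For $w\in W$ and $v\in\Gamma_t$,
$$E(w,Nv)=E(Tw,Tv)-E(w,v)=0.$$
Thus $W_{\mathbb R}$ is Lagrangian, and positivity gives $W_{\mathbb R}\cap iW_{\mathbb R}=0$.

A basis $w_1,\dots,w_g$ of $W$ is therefore a complex basis of $V_t$, single-valued in $t$. Let $z=x+iy$ be the corresponding coordinates, and define $\Omega_t=dz_1\wedge\dots\wedge dz_g$. Then
$$\omega_t=\sum_{j,l}G_{jl}\,dx_j\wedge dy_l,\qquad G_{jl}=E(w_j,iw_l),$$
and $G$ is symmetric and positive definite.

Complete the $w_j$ to a basis of $\Gamma_t$ by multivalued flat sections $\gamma_1,\dots,\gamma_g$. Define constant invertible matrices $B$ and $D$ with integer entries by
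$$N\gamma_l=\sum_jB_{jl}w_j,\qquad D_{jl}=E(w_j,\gamma_l).$$
Let $\tau(t)$ be the matrix whose columns are the $z$-coordinates of the $\gamma_l$. It is holomorphic, and continues to $\tau+B$ around $0$. So $Y=\operatorname{Im}\tau$ is single-valued, and $D=GY$. In particular, $Y$ is invertible. Define
$$f_t(z)=b:=Y^{-1}y\pmod{\mathbb Z^g}.$$
Equivalently,
$$f_t\Big(\sum_j\alpha_jw_j+\sum_jb_j\gamma_j\Big)=b\qquad(\alpha,b\in\mathbb R^g). \tag{3.1}$$
This is a surjective homomorphism, smooth in $t$, whose fibres are the translates of $W_{\mathbb R}/W$. On a fibre $dy=0$, so both $\omega_t$ and $\operatorname{Im}\Omega_t$ vanish there. The fibres are therefore special Lagrangian tori.

### The structures on the base

We recall the definitions [Hi]. Contract $\omega_t$ with a tangent vector to the base, and integrate over a basis of integral $1$-cycles of the fibre. The resulting $1$-forms are the differentials of the $\nabla_A$-coordinates. Using $\operatorname{Im}\Omega_t/s$ and $(g-1)$-cycles gives the $\nabla_B$-coordinates. The McLean metric is
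$$\mu_t(\xi,\xi')=-\int_{\rm fibre}\iota_\xi\omega_t\wedge\iota_{\xi'}\operatorname{Im}\Omega_t/s .$$
On a fibre we have
$$\iota_{\partial/\partial y_l}\omega_t=-\sum_jG_{jl}\,dx_j,\qquad \iota_{\partial/\partial y_l}\operatorname{Im}\Omega_t=\iota_{\partial/\partial x_l}(dx_1\wedge\dots\wedge dx_g).$$
So the two coordinate systems are $Gy$ and $y/s$, and $\mu_t=dy^{\top}G\,dy/s$. With $B_t=Y/s$, this reads
$$\nabla_A(t):\ Db,\qquad \nabla_B(t):\ B_tb,\qquad \mu_t=db^{\top}D^{\top}B_t\,db. \tag{3.2}$$

**Lemma.** *As $t\to0$, we have $Y=sB+O(1)$. In particular $B_t\to B_0:=B$.*

*Proof.* The matrix $D^{\top}Y=Y^{\top}GY$ is symmetric and positive definite. The matrix $D^{\top}B$ has entries $E(N\gamma_l,\gamma_j)$, and is symmetric because $E(T\gamma_l,T\gamma_j)=E(\gamma_l,\gamma_j)$.

For $p\in\mathbb Z^g$, the function $\exp(2\pi i\,p^{\top}D^{\top}\tau p)$ is single-valued, holomorphic, nowhere zero and bounded by $1$ on $\Delta^*$. It therefore extends over $0$, where its order of vanishing is its winding number $p^{\top}D^{\top}Bp$. Taking the logarithm of its modulus gives
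$$p^{\top}D^{\top}(Y-sB)p=O(1).$$
Since $D^{\top}(Y-sB)$ is symmetric, it is bounded. ∎

Thus (3.2) extends continuously to $t=0$. The limit affine structures are integral because $B$ and $D$ are integer matrices. The matrix $D^{\top}B$ is an invertible limit of positive definite matrices, so $\mu_0$ is a metric. For a principal polarization we may choose the $\gamma_l$ so that $D=I$. Then $\nabla_A(0)$ has one integral point, and $B$ is both the Gram matrix of $\mu_0$ and the transition matrix between the two affine structures.

The map $f_t:(X_t,\omega_t/s)\to(\mathbb T,\mu_t)$ is a Riemannian submersion. Its fibres have Gram matrix $G/s=DY^{-1}/s\to0$, so their diameters tend to zero. This proves (2).

### Meromorphy of $\Omega$

Let $\eta$ be a volume form on $X$ over $k$, and write $\eta_t=c(t)\Omega_t$, with $c$ holomorphic on a punctured neighbourhood of $0$. Embed $X$ in a projective space. In each standard chart, $\eta$ is the restriction of a polynomial form with coefficients in $k$. The unit polydiscs of these charts cover projective space, and the Fubini–Study volume of $X_t$ is constant. Hence, for some $M$,
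$$|c(t)|^2\,|\det Y|=2^{-g}\int_{X_t}|\eta_t\wedge\overline{\eta_t}|=O(|t|^{-M}).$$
Since $|\det Y|\to\infty$, the function $c$ is meromorphic at $0$. This completes (1).

## 4. The gluing: proof of (3)

Put $\mathcal Z_r=\{x\in X^{\rm hyb}:|\pi(x)|\le r\}$ for $0<r<1$. By (A), this is a compact Hausdorff space on which doubling acts continuously, and every neighbourhood of $X^{\rm an}$ contains some $\mathcal Z_r$.

**Step 1. Extend $\rho$ arbitrarily.** View $\Sigma$ as $(S^1)^g\subset\mathbb C^g$. By Tietze's theorem, $\rho$ extends to a continuous map $\mathcal Z_{1/2}\to\mathbb C^g$. For small $r$, no coordinate vanishes on $\mathcal Z_r$. Dividing each coordinate by its modulus gives a continuous extension $\psi:\mathcal Z_r\to\Sigma$ of $\rho$.

**Step 2. Make it commute with doubling.** The map $x\mapsto\psi(2x)-2\psi(x)$ vanishes on $X^{\rm an}$. After shrinking $r$, it takes values in a small ball about $0\in\Sigma$. It then lifts to a continuous bounded map $\delta:\mathcal Z_r\to\mathbb R^g$ that vanishes on $X^{\rm an}$. Set
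$$\phi(x)=\psi(x)+\sum_{n\ge0}2^{-n-1}\,\delta(2^nx)\ \in\Sigma,$$
where the series is summed in $\mathbb R^g$. It converges uniformly, so $\phi$ is continuous, and $\phi=\rho$ on $X^{\rm an}$. Telescoping gives
$$\phi(2x)-2\phi(x)=\psi(2x)-2\psi(x)-\delta(x)=0.$$

**Step 3. On complex fibres, $\phi$ is linear.** Fix $0<|t|\le r$. Since $\phi(0)=2\phi(0)$, we have $\phi(0)=0$. Lift $\phi|_{X_t}$ to $\tilde\phi:V_t\to\mathbb R^g$ with $\tilde\phi(0)=0$. Uniqueness of lifts gives $\tilde\phi(2v)=2\tilde\phi(v)$.

Let $\ell:V_t\to\mathbb R^g$ be the real-linear extension of the map $\Gamma_t\to\Lambda_0$ that $\phi$ induces on $H_1$. The difference $\tilde\phi-\ell$ is $\Gamma_t$-periodic, hence bounded. It also doubles when $v$ doubles. So it is zero.

Because $\phi$ is continuous on the total space, the induced map on $H_1$ is invariant under parallel transport. In particular $\ell T=\ell$, so $\ell$ kills $N\Gamma_t$, and hence $W$. Let $P$ be the constant matrix with columns $\ell(\gamma_j)\in\Lambda_0$. By (3.1),
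$$\phi=Pf_t\quad\text{on }X_t,\qquad 0<|t|\le r. \tag{4.1}$$

**Step 4. Identify $P$ by torsion points.** Let $a\in X(\overline K)$ be an $n$-torsion point. For small $t>0$, the points $a(t)$ form a continuous family of $n$-torsion points. They are therefore represented by a vector $v=\sum\alpha_jw_j+\sum b_j\gamma_j$ with constant $\alpha,b\in\frac1n\mathbb Z^g$. By (2.1) and (4.1),
$$\rho(a)=\lim_{t\to0^+}\phi(a(t))=Pb\pmod{\Lambda_0}.$$
By (C), every such $v$ occurs, and $a$ is $K$-rational exactly when $Nv\in\Gamma_t$, that is, when $Bb\in\mathbb Z^g$. Hence
$$\rho\big(X(\overline K)[n]\big)=\frac{\frac1nP\mathbb Z^g+\Lambda_0}{\Lambda_0},\qquad \rho\big(X(K)_{\rm tors}\big)=\frac{PB^{-1}\mathbb Z^g+\Lambda_0}{\Lambda_0}. \tag{4.2}$$

Computing the same groups from (B) gives
$$\rho\big(X(\overline K)[n]\big)=\tfrac1n\Lambda_0/\Lambda_0,\qquad \rho\big(X(K)_{\rm tors}\big)=\mathbb Z^g/\Lambda_0. \tag{4.3}$$
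The first equality holds because the $n$-torsion points are the classes of the $n$-th roots of elements of $\Lambda$. In the second, the inclusion $\subset$ is clear. Conversely, given $\nu\in\mathbb Z^g$, choose $n\geq1$ and $\lambda\in\Lambda$ with $\operatorname{ord}_t\lambda=n\nu$. Units of $\mathbb C[[t]]$ have $n$-th roots, so $\lambda$ has an $n$-th root in $(K^\times)^g$. This root defines a $K$-rational torsion point with image $\nu$.

The first equalities in (4.2) and (4.3) give $\Lambda_0=P\mathbb Z^g+n\Lambda_0$ for all $n$. So the finitely generated group $\Lambda_0/P\mathbb Z^g$ is divisible, hence zero. Thus **$P:\mathbb T\to\Sigma$ is an isomorphism.**

Since $\Lambda_0=P\mathbb Z^g\subset PB^{-1}\mathbb Z^g$, the second equalities give $PB^{-1}\mathbb Z^g=\mathbb Z^g$. Thus **$PB^{-1}\in\mathrm{GL}_g(\mathbb Z)$.**

**Conclusion.** Extend $f$ by $f_0=P^{-1}\rho$. On $\mathcal Z_r$ it equals the continuous map $P^{-1}\phi$, so it is continuous on $X^{\rm hyb}$. The map $(f,\pi)$ is proper because $\pi$ is. Finally, the non-archimedean affine coordinates $Pb$ and the $\nabla_B(0)$-coordinates $Bb$ differ by an element of $\mathrm{GL}_g(\mathbb Z)$, so they define the same integral affine structure. This proves (3). ∎

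## 5. Symmetries and quotients

### Proof of (4)

Write $h\in H$ as $h(x)=u(x)+a(t)$, where $a=h(0)$ and $u$ is a group automorphism on each fibre. The action of $u$ on $\Gamma_t$ commutes with $T$, so it preserves $W$. Let $l_h,m_h\in\mathrm{GL}_g(\mathbb Z)$ be its matrices on $W$ and on $\Gamma_t/W$. By (3.1),
$$f_t(hx)=m_hf_t(x)+c_h(t),\qquad c_h(t):=f_t(a(t)). \tag{5.1}$$
So $(b,t)\mapsto(m_hb+c_h(t),t)$ is a continuous action for which $(f,\pi)$ is equivariant.

Complex linearity gives $u(z)=l_hz$, and hence $l_hB_t=B_tm_h$. Invariance of $E$ gives $l_h^{\top}Dm_h=D$. These two identities say that the action preserves all three structures in (3.2). They persist at $t=0$.

Suppose that $h$ is defined over $k$. Then it acts continuously on $X^{\rm hyb}$ by (A). By (C) and part (3), $c_h$ extends continuously to $0$ with value $f_0(a)$, which is an integral point for $\nabla_B(0)$.

It remains to check (5.1) at $t=0$. By (B), $u$ and the translation by $a$ lift to $\mathbb G_m^g$. Hence
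$$f_0(hx)=m'f_0(x)+f_0(a)$$
for some $m'\in\mathrm{GL}_g(\mathbb Z)$. For a torsion point $x$, letting $t\to0^+$ in (5.1) gives the same identity with $m_h$ in place of $m'$. The images of torsion points are dense in $\mathbb T$ by (4.3), so $m'=m_h$.

Finally, suppose that $H$ preserves each $L_t$. The automorphisms of an abelian variety, as a variety, that preserve an ample line bundle form a finite group [Mu, §§6, 21]. Apply (C) to the finite $k$-scheme $\operatorname{Aut}(X,L)$. For small $t>0$, the automorphism $h|_{X_t}$ is then the value of one of finitely many automorphisms with convergent Puiseux coefficients. By the identity theorem, $h$ equals one of them. Since $h$ is single-valued, it is defined over $k$. Thus $H$ embeds in the finite group $\operatorname{Aut}(X,L)(k)$. ∎

**Remark.** Meromorphy is implicit in [GO, Theorem 3.2(2)], whose proof uses the functoriality of hybrid analytification. It cannot be dropped. On $\mathbb C^\times/t^{\mathbb Z}$, translation by $e^{1/t}$ has $c_h(t)=\operatorname{Re}(1/t)/\log|t|$ modulo $\mathbb Z$, which has no limit at $0$.

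### Proof of (5)

By (4), $H$ is finite and $f^{\rm hyb}$ descends to a continuous proper map of quotients. Its restriction over $t=0$ is $\rho/H$. For $t\neq0$, the forms $\omega_t$ and $\Omega_t$ descend to the orbifold $X_t/H$. The fibres of $f_t/H$ are the images of those of $f_t$, so they are special Lagrangian.

To compare the bases for different $t$, we make the action constant. Lift $c_h(t)-c_h(0)$ to a continuous map $d_h:\Delta\to\mathbb R^g$ with $d_h(0)=0$. Uniqueness of lifts gives $d_{hh'}=d_h+m_hd_{h'}$. So the average $e=|H|^{-1}\sum_{h'}d_{h'}$ satisfies $e=d_h+m_he$. In the coordinate $b-e(t)$, the action on every fibre is therefore the action at $t=0$. This translation does not change the affine structures or the metric in (3.2). All the bases are now one orbifold $\mathbb T/H$, on which the descended structures $\nabla_B(t)$ converge to $\nabla_B(0)$.

Assume that $H$ acts faithfully on $W$, and let $h\ne1$. The matrix $m_h=B^{-1}l_hB$ has finite order and is not the identity. It has determinant $1$ because $h^*\Omega=\Omega$. So it is not a reflection, and the fixed locus of $h$ in $\mathbb T$ is empty or of codimension at least two.

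Every point outside these fixed loci has a neighbourhood $U$ disjoint from its other $H$-translates. Over the image of $U$, the map $\rho/H$ on $(X/H)^{\rm an}=X^{\rm an}/H$ is isomorphic to $f_0^{-1}(U)\to U$. It is therefore an affinoid torus fibration there, and by (3) its affine structure is $\nabla_B(0)$. ∎
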